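\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Optimal estimators for the latent dimension of sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dimension $d$ of the latent space is the most basic parameter of a geometric network model. For a random geometric graph with $n$ nodes and radius $r_n$, Atamanchuk, Devroye and Lugosi asked whether $d$ can be estimated from the adjacency matrix, for every density of the latent points, as soon as $n^{3/2}r_n^d\to\infty$.

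We show that it cannot, and we find the correct threshold. Let $\lambda_n=nr_n^d$, and let $s(d)$ be the smallest order of a graph that is a unit ball graph in $\R^d$ but not in $\R^{d-1}$. Dimensions $d$ and $d-1$ can be told apart for all densities if $n\lambda_n^{s(d)-1}\to\infty$, and they cannot if $n\lambda_n^{s(d)-1}\to0$. Here $s(2)=4$, $s(3)=5$ and $s(d)\asymp d$. We also prove the conjecture of the same authors that their condition suffices for densities in $L^3$.

We then turn to networks with noisy edges and heterogeneous degrees, such as geometric inhomogeneous random graphs at positive temperature. We give one estimator that is consistent when the norm, the density, the node weights and the connection function are all unknown. It needs only $\lambda_n\geq\exp(-o(\sqrt{\log n}))$, which includes every constant average degree. The polynomial order of this condition is optimal: no estimator works at $\lambda_n=n^{-\beta}$, for any $\beta>0$.
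\end{abstract}

\section{Introduction}\label{sec:intro}
Similar individuals tend to be linked. Latent space models \cite{Hoff} express this by giving each node a hidden position and letting nearby nodes connect more often. Before such a model can be fitted, or a network embedded, one has to choose the dimension of the hidden space. The dimension is also of interest in itself, since it counts the independent traits that drive link formation \cite{Almagro}.

We work with the following model. The latent space $(\cX,\dist)$ of dimension $d$ is $\R^d$ with any norm, or the torus $\R^d/\mathbb{Z}^d$ with the quotient metric of any norm, or the unit sphere $\mathbb{S}^d$ with its geodesic distance. Node $i$ has a position $X_i\in\cX$ and a weight $W_i>0$. The pairs $(X_i,W_i)$, $1\le i\le n$, are i.i.d., and $X_i$ has a density $f$. The position and the weight of a node may be dependent. Given these pairs, the edges of the graph $G$ are independent, and the adjacency matrix $A$ has $A_{ij}=1$ with probability
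\begin{equation}\label{model}
p_{ij}=\varphi\Bigl(\frac{\dist(X_i,X_j)}{r_nW_iW_j}\Bigr),\qquad 1\le i<j\le n .
\end{equation}
The connection function $\varphi:[0,\infty)\to[0,1]$ is non-increasing. Only the radius $r_n$ varies with $n$, and we assume throughout that
\begin{equation}\label{cond}
r_n\to0,\qquad \E[W_1^d]<\infty,\qquad 0<\int_0^\infty t^{d-1}\varphi(t)\,dt<\infty .
\end{equation}
The sparsity of the network is measured by $\lambda_n=nr_n^d$, the order of the expected degree of a typical node. We observe $A$ and nothing else. An estimator $\hat d$ is {\it consistent} if $\PP(\hat d=d)\to1$.

With the Euclidean norm on $\R^d$, $W_i\equiv1$ and $\varphi=1_{[0,1]}$, we get the classical random geometric graph \cite{Gilbert}, which we call the {\it Gilbert model}. Replacing $\varphi$ by $e^{-t^2}$ gives what we call the {\it Gaussian model}. The torus with $\varphi(t)=\min\{1,t^{-\alpha d}\}$, $\alpha>1$, gives the geometric inhomogeneous random graph (GIRG) \cite{BKL}. The sphere with $\varphi(t)=1/(1+t^{\alpha d})$ gives the model behind hyperbolic network geometry \cite{Almagro}. We are interested in two questions.
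\begin{itemize}
\setlength\itemsep{-.2em}
\item {\it The sparsity limit}. How small can $\lambda_n$ be if $d$ is to be estimated whatever the density?
\item {\it Adaptivity}. Can $d$ be estimated at constant average degree when the edges are noisy, the degrees are heterogeneous, and no ingredient of (\ref{model}) is known?
\end{itemize}

Three approaches have been used to estimate a fixed dimension. (For $d$ growing with $n$, which is a different problem, see \cite{BDER}.)

The first is to count short cycles. For the Gilbert model, Atamanchuk, Devroye and Lugosi \cite{ADL} showed that clustering coefficients give consistent estimators in two cases: for all densities if $\lambda_n\to\infty$, and for densities with $\int f^5<\infty$ if $n^{3/2}r_n^d\to\infty$. The latter condition is the same as $n\lambda_n^2\to\infty$; below it, the uniform density yields only isolated nodes and edges. They left open ``whether there exist dimension estimators that are consistent for all densities under the minimal assumption $n^{3/2}r_n^d\to\infty$.'' They also conjectured that their own estimator fails for some densities but works if $\int f^3<\infty$. For GIRGs, Friedrich, G\"obel, Katzmann and Schiller \cite{FGKS} recovered $d=o(\log n)$ from the clustering among nodes of similar weight. Their theorem needs a hard threshold, the maximum norm, uniform positions and known weights, and they leave noisy edges for future work. Cycle counts are used for noisy networks in \cite{Almagro}, without a consistency proof. The obstacle is that these counts depend on the unknown $\varphi$ and the unknown norm as well as on $d$.

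The second is to reconstruct the geometry and read off its dimension, by spectral methods \cite{Araya}, by estimating distances \cite{HJM}, or by comparing embeddings \cite{Lizotte}. The guarantees available for this approach require degrees that grow with $n$.

The third is to use graph distances. Dubin, Gorski and Michelen \cite{DGM} recently showed that the rescaled giant component converges to the latent manifold, even at constant degree. Their result is for uniform positions, a hard threshold and degrees above the percolation threshold. It does not apply when long edges or hubs create shortcuts.

\subsection{Rare subgraphs as certificates of dimension}
For an arbitrary density, a vanishing fraction of the nodes can produce most of the short cycles of a very sparse graph. We therefore do not average over the network. We look for a single subgraph that could not have arisen in a lower dimension. In the Gilbert model, such a subgraph can have bounded size. With noisy edges, any bounded subgraph may occur by chance in any dimension, so we use a larger one: a $k$-dimensional grid in which each point is replaced by a cluster of about $\sqrt{\log n}$ nodes.

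To show that chance does not produce such a grid, we need a union bound over all candidate node sets. The expected number of candidates is an intractable function of the positions, the weights and $\varphi$. We compare it, term by term, with the expected number of candidates that carry atypical edges. The unknown factors are common to the two sums and cancel in the ratio. Termwise cancellation between two subgraph counts was used in \cite{FJTY} to estimate reciprocity in the $p_1$ model; here it takes the form of an inequality (Lemma \ref{lem:conc}).

Our contributions are as follows. (1). We answer the question of \cite{ADL} in the negative and locate the phase transition in every dimension (Theorems \ref{thm:sph}--\ref{thm:LB}). (2). We prove the $L^3$ conjecture of \cite{ADL} (Theorem \ref{thm:L3}). (3). We give an estimator that is consistent over the whole of model (\ref{model}) at any constant average degree, and somewhat below (Theorem \ref{thm:grid}). We know of no earlier consistency result at constant degree with an unknown connection function. (4). We show that with noisy edges, no estimator can handle polynomially small degrees (Theorem \ref{thm:gauss}).

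{\bf Organization and notation}. Section \ref{sec:prelim} defines the two kinds of certificates. Section \ref{sec:main} states the results, Section \ref{sec:proof} proves them, and Section \ref{sec:discu} lists what remains open. We write $[L]=\{1,\ldots,L\}$ and use $|\cdot|$ for cardinality, Lebesgue measure, the Euclidean norm and the number of nodes of a graph. $G[U]$ is the subgraph induced by $U$. For disjoint node sets $B,B'$, we let $e(B,B')=\sum_{i\in B,j\in B'}A_{ij}$ and $p(B,B')=\sum_{i\in B,j\in B'}p_{ij}$. $\TV$ is the total variation distance. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

\section{Preliminary: sphericity and thick grids}\label{sec:prelim}
Points $y_1,\ldots,y_m\in\R^k$ {\it realize} a graph $H$ on $[m]$ if $ab$ is an edge exactly when $|y_a-y_b|\le1$. The {\it sphericity} $\sph(H)$ is the least $k\ge1$ for which such points exist \cite{Maehara}. For $d\ge2$, let
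\[
s(d)=\min\{|H|:\ \sph(H)=d\}.
\]
\begin{lemma}\label{lem:s}
We have $s(2)=4$ and $s(3)=5$. There is an absolute constant $C$ such that $d+2\le s(d)\le Cd$ for all $d\ge2$.
\end{lemma}

We next define the certificate for noisy networks. Two points of $[L]^k$ are {\it adjacent} if their Euclidean distance is $1$. For a node set $U$, let $D(U)$ be the maximum of $|U|$ and the degrees, in the whole graph $G$, of the nodes of $U$.

\begin{definition}\label{def:grid}
Let $k\ge2$, $q\ge100^k$ and $M\ge1$ be integers, and put $L=q^{20k}$. Disjoint node sets $V_z$, $z\in[L]^k$, each of size $M$ and with union $U$, form a thick $k$-grid if the following hold.
\begin{itemize}
\setlength\itemsep{-.1em}
\item[(T1)] $G[U]$ is connected and has maximum degree at most $qM$.
\item[(T2)] If $z,z'$ are adjacent, and $B\subset V_z$ and $B'\subset V_{z'}$ have at least $M/q$ nodes each, then $e(B,B')\ge|B||B'|/q$.
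\item[(T3)] $M\ge L^{k+1}\max\{\sqrt{\log n},\,\log D(U)\}$.
\end{itemize}
\end{definition}
Condition (T2) says that adjacent clusters are robustly joined, and (T1) says that a cluster is not joined to too many others. Condition (T3) makes the clusters large enough that these features cannot be due to edge noise. All three can be checked from $A$ alone.

\section{Main results}\label{sec:main}
We treat the Gilbert model first and the general model afterwards. Table \ref{tab} gives an overview.

\begin{table}[htb]
\centering
\small
\begin{tabular}{llll}
\hline
Model & Sufficient, from \cite{ADL} & Sufficient, this paper & Impossible, this paper\\
\hline
Gilbert, restricted $f$ & $f\in L^5$, $n\lambda_n^2\to\infty$ & $f\in L^3$, $n\lambda_n^2\to\infty$ & \\
Gilbert, all $f$ & $\lambda_n\to\infty$ & $n\lambda_n^{s(d)-1}\to\infty$ & $n\lambda_n^{s(d)-1}\to0$\\
General model (\ref{model}) & & $\lambda_n\ge e^{-o(\sqrt{\log n})}$ & $\lambda_n\le n^{-\beta}$, $\beta>0$\\
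\hline
\end{tabular}
\caption{Conditions for consistent estimation of the dimension.}\label{tab}
\end{table}

\subsection{The phase transition in the Gilbert model}
The natural estimator is the smallest dimension that is compatible with the observed graph.

\begin{theorem}\label{thm:sph}
(Upper bound). In the Gilbert model, $\sph(G)\le d$ always holds. If $d\ge2$ and $n\lambda_n^{s(d)-1}\to\infty$, then $\PP(\sph(G)=d)\to1$ for every density $f$.
\end{theorem}

This estimator ignores how often each subgraph occurs, so one might expect to do better with subgraph counts. The next theorem shows that this is not possible. Given a sequence $\lambda_n$, let $P_n(d,f)$ be the law of $G$ in dimension $d$, with density $f$ and radius $(\lambda_n/n)^{1/d}$.

\begin{theorem}\label{thm:LB}
(Lower bound). Consider the Gilbert model. Let $d\ge2$ and suppose that $\liminf_n n\lambda_n^{s(d)-1}=0$. Then there are densities $f$ on $\R^d$ and $g$ on $\R^{d-1}$, not depending on $n$, such that
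\[
\liminf_{n\to\infty}\TV\bigl(P_n(d,f),\,P_n(d-1,g)\bigr)=0 .
\]
Hence no estimator is consistent for both, even if $\lambda_n$ is known.
\end{theorem}

Take $\lambda_n=n^{-2/5}$. Both models then satisfy the minimal assumption of \cite{ADL}, because $n\lambda_n^2\to\infty$. Theorem \ref{thm:LB} applies for every $d\ge2$, because $s(d)\ge4$. So the answer to their question is no, and in particular their estimator fails for some density, as they conjectured. Together, the two theorems place the transition between dimensions $d-1$ and $d$ at $\lambda_n\asymp n^{-1/(s(d)-1)}$. This is $n^{-1/3}$ for $d=2$, $n^{-1/4}$ for $d=3$, and $n^{-\Theta(1/d)}$ in general.

{\bf Remark 1}. Theorem \ref{thm:LB} is stronger than a minimax bound, in which the densities could change with $n$. The proof also shows that $f$ and $g$ can be taken arbitrarily close, in $L^1$, to the uniform densities on the unit cubes.

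\subsection{Densities in $L^3$}
The estimator of \cite{ADL} is based on the clustering coefficient
\[
\hat w=\sum_{i<j<k}A_{ki}A_{kj}A_{ij}\Big/\sum_{i<j<k}A_{ki}A_{kj}.
\]
Let $w_d$ be the probability that two independent uniform points of the unit ball of $\R^d$ are within distance $1$. It is shown in \cite{ADL} that $w_d$ is strictly decreasing in $d$, so choosing the $w_k$ nearest to $\hat w$ is consistent whenever $\hat w\to w_d$.

\begin{theorem}\label{thm:L3}
In the Gilbert model, if $\int f^3<\infty$ and $n\lambda_n^2\to\infty$, then $\hat w\to w_d$ in probability.
\end{theorem}

Thus the negative answer above is caused entirely by densities outside $L^3$.

\subsection{An adaptive estimator for noisy and heterogeneous networks}
We now allow the full model (\ref{model})--(\ref{cond}). Define the {\it thick grid estimator} by
\[
\hat d^*=\max\{k\ge2:\ G\mbox{ contains a thick $k$-grid, for some $q$ and $M$}\},
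\]
with $\hat d^*=1$ if there is no such $k$. It has no tuning parameters.

\begin{theorem}\label{thm:grid}
(Upper bound). Consider model (\ref{model})--(\ref{cond}).
\begin{itemize}
\setlength\itemsep{-.1em}
\item[(a)] For every $n$, $\PP(\hat d^*>d)\le1/n$. This holds conditionally on any positions and weights.
\item[(b)] If $\lambda_n\ge\exp(-o(\sqrt{\log n}))$, then $\PP(\hat d^*=d)\to1$.
\end{itemize}
\end{theorem}

Part (a) makes $\hat d^*$ a lower confidence bound for $d$ at every sample size. Part (b) covers every constant $\lambda_n>0$, whether or not there is a giant component. It allows heavy-tailed connection functions and degree distributions with infinite variance. In particular, it covers the GIRGs described in Section \ref{sec:intro} for every $\alpha>1$ and every norm, with unknown weights.

{\bf Remark 2} (Computation). Suppose $\lambda_n$ is at most a power of $\log n$. The grid found in the proof of (b) then has $|U|\le(\log n)^{2/3}$ and $\log D(U)\le(\log n)^{1/4}$, so Theorem \ref{thm:grid} still holds if the search is restricted to such sets. There are at most $nD^{2N}$ connected sets of $N$ nodes with degrees at most $D$, and each can be checked in time $e^{O(N\log N)}$. Given adjacency lists with the degrees, the restricted search therefore takes time $n^{1+o(1)}$.

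\subsection{A lower bound for noisy networks}
In the Gilbert model, polynomially small degrees can be tolerated. Noise removes this possibility, even when the connection function is known.

\begin{theorem}\label{thm:gauss}
(Lower bound). Consider the Gaussian model. Let $d>d'\ge1$, and suppose that for some $\beta>0$ we have $\lambda_n\le n^{-\beta}$ for infinitely many $n$. Then there are densities $f$ on $\R^d$ and $g$ on $\R^{d'}$ such that $\liminf_n\TV(P_n(d,f),P_n(d',g))=0$.
\end{theorem}

On the scale $\lambda_n=n^{-\beta}$ with $\beta>-1$, Theorems \ref{thm:grid} and \ref{thm:gauss} give a complete answer. The dimension can be consistently estimated over model (\ref{model}) if and only if $\beta\le0$, and $\hat d^*$ succeeds in that whole range.

\section{Proofs}\label{sec:proof}

\subsection{Three basic facts}
If $Y$ is a sum of independent Bernoulli variables with mean $\mu$, then Markov's inequality for $e^{Y}$ and $e^{-Y}$ gives
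\begin{equation}\label{chernoff}
\PP(Y\ge2\mu+\tau)\le e^{-\tau},\qquad\PP(Y\le\mu/2-\tau)\le e^{-\tau},\qquad\tau\ge0 .
\end{equation}
Next, for $m\ge d$ and $0<b\le R$,
\begin{equation}\label{cover}
\mbox{a closed ball of radius $R$ in $\cX$ is covered by at most $(5R/b)^m$ sets of diameter $\le b$.}
\end{equation}
In a normed space, a maximal $(b/2)$-separated subset of the ball has at most $(1+4R/b)^d$ points, by comparing volumes. This gives (\ref{cover}). A ball in the torus or the sphere is a $1$-Lipschitz image of a ball of the same radius in a normed space, under the quotient map or the exponential map.

The last fact finds crowded regions for an arbitrary density. Fix $\eps>0$ and an integer $L$. Tile $\R^d$ with {\it cubes} of side $\eps r_n$ and group them into {\it boxes} of side $L\eps r_n$. The cubes of a box are indexed by $[L]^d$.

\begin{lemma}\label{lem:occ}
Let $E\subset\R^d$ be a bounded Borel set with $|E|>0$, and let $E_n\subset E$ satisfy $|E\setminus E_n|\to0$. Let $Y_1,Y_2,\ldots$ be i.i.d.\ with $\PP(Y_1\in F)\ge c|F|$ for all Borel $F\subset E$. There is $c_1>0$ such that the following holds for all $\Lambda\subset[L]^d$ and $M=M_n\ge1$. With probability at least
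\[
1-\exp\bigl(-c_1r_n^{-d}\pi_n^{|\Lambda|}\bigr)-o(1),\qquad\mbox{where }\pi_n=\PP(\mathrm{Poisson}(c_1\lambda_n)\ge M),
\]
there is a box in which every cube indexed by $\Lambda$ contains at least $M$ of those points $Y_1,\ldots,Y_n$ that lie in $E_n$.
\end{lemma}
\begin{proof}
Averaging over boxes is a contraction on $L^1$, and it converges to the identity on continuous compactly supported functions. So the box averages of $1_{E_n}$ converge to $1_E$ in $L^1$. For large $n$, the boxes on which the average exceeds $1-1/(2L^d)$ thus have total volume at least $|E|/2$. There are at least $c_1r_n^{-d}$ of them, and each of their cubes has at least half its volume in $E_n$.

Let $n'$ be an independent Poisson variable with mean $n/2$, so that $\PP(n'>n)\to0$. Among $Y_1,\ldots,Y_{n'}$, the numbers of points of $E_n$ in these cubes are independent Poisson variables. Their means are at least $c_1\lambda_n$ if $c_1$ is small. Each of these boxes therefore succeeds independently, with probability at least $\pi_n^{|\Lambda|}$.
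\end{proof}

\subsection{Proofs of Lemma \ref{lem:s} and Theorems \ref{thm:sph} and \ref{thm:L3}}

\begin{proof}[Proof of Lemma \ref{lem:s}]
The lower bound is classical (see \cite{Maehara}), and we recall the argument. Components can be realized separately, and complete graphs have sphericity $1$. So let $H$ be connected and not complete, with $m$ nodes. Assign squared distance $1$ to edges and $1+u$ to non-edges. The associated $(m-1)\times(m-1)$ Gram matrix is positive definite at $u=0$. It is not positive semidefinite for $u>3$, since $H$ has an induced path on three nodes. At some $u>0$ it is therefore positive semidefinite and singular, and $\sph(H)\le m-2$. Hence $s(d)\ge d+2$.

The $4$-cycle is realized by a unit square. It is not realized on a line, where the two neighbors of the leftmost point would be adjacent. So $s(2)=4$. The graph $K_{2,3}$ is realized in $\R^3$ by an equilateral triangle of side $1.1$ and the two points at heights $\pm0.6$ over its center. In the plane, put the two nodes of degree three at $(\pm a,0)$, with $a>1/2$. Two of their common neighbors lie, say, in the closed upper half-plane. Both lie in the Reuleaux triangle with vertices $(\pm1/2,0)$ and $(0,\sqrt3/2)$, which has diameter $1$, so they would be adjacent. Hence $s(3)=5$.

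For the upper bound, let $\Sigma$ be a $\pm1$ matrix. Let $\rho(\Sigma)$ be the least $k\ge1$ for which there are points $u_i\in\R^k$ and affine functions $\ell_j$ with $\Sigma_{ij}\ell_j(u_i)>0$ for all $i,j$. A single column has $\rho=1$. Adding a column raises $\rho$ by at most $1$, since it can be given its own coordinate. Alon, Frankl and R\"odl \cite[Corollary 1.2]{AFR} proved that for large $m$ there is an $m\times m$ sign pattern that is not the sign pattern of any real matrix of rank below $m/32$. Such a pattern has $\rho\ge m/32-1$. Deleting columns, we obtain $\Sigma$ with $\rho(\Sigma)=d$ and at most $Cd$ rows and columns.

After a small perturbation and rescaling, we may write $\ell_j(u)=\langle u,v_j\rangle-b_j$ with $|v_j|=1$. For small $\delta>0$, put $x_i=\delta u_i$ and $y_j^{\pm}=(\delta b_j\pm1)v_j$. Then
\[
|x_i-y_j^\pm|^2=1\mp2\delta\,\ell_j(u_i)+O(\delta^2).
\]
In the graph $H$ realized by these points, $x_i$ is adjacent to exactly one of $y_j^+$ and $y_j^-$, namely the one with sign $\Sigma_{ij}$. In any other realization of $H$, the function $|x-y_j^-|^2-|x-y_j^+|^2$ is affine in $x$ and has sign $\Sigma_{ij}$ at $x_i$. Thus $\sph(H)=\rho(\Sigma)=d$, and $|H|\le3Cd$.
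\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sph}]
The points $X_i/r_n$ realize $G$, so $\sph(G)\le d$. Take $H$ with $s(d)$ nodes and sphericity $d$. By shrinking and perturbing a realization, we may assume that its points are distinct and that no distance equals $1$. Then there are $\eps$, $L$ and $\Lambda\subset[L]^d$ with $|\Lambda|=s(d)$ such that, in any box, any choice of one point from each cube indexed by $\Lambda$ induces $H$.

Apply Lemma \ref{lem:occ} with $M=1$ and $E_n=E$, a bounded set of positive measure on which $f$ is bounded below. Since
\[
r_n^{-d}\pi_n^{s(d)}\ge c\min\{r_n^{-d},\,n\lambda_n^{s(d)-1}\}\to\infty,
\]
the graph $G$ contains an induced copy of $H$ with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L3}]
The numerator and the denominator of $\hat w$ both have the form
\[
Q=\sum_{i<j<k}\kappa\bigl((X_i-X_k)/r_n,\,(X_j-X_k)/r_n\bigr),
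\]
where $\kappa$ is the indicator of a bounded set. The ratio of the two integrals $\int\kappa$ is $w_d$. Let $b_n=\binom n3r_n^{2d}\asymp n\lambda_n^2$. It suffices to show that $Q/b_n\to\int\kappa\int f^3$ in probability.

For $T\in(0,\infty]$, let $f_T=f1_{\{f\le T\}}$, and let $Q_T$ count only the triples whose three points lie in $\{f\le T\}$. By H\"older's inequality and the continuity of translation in $L^3$,
\[
\E[Q_T]/b_n=\iiint\kappa(u,v)f_T(x+r_nu)f_T(x+r_nv)f_T(x)\,dx\,du\,dv\to\int\kappa\int f_T^3 .
\]
For finite $T$, only overlapping triples contribute to the variance of $Q_T$. Two overlapping triples that are both counted form a connected set of three, four or five nodes. So $\mathrm{Var}(Q_T)\le C_Tn(\lambda_n^2+\lambda_n^3+\lambda_n^4)=o(b_n^2)$, and $Q_T/b_n$ converges in probability. Finally, $Q-Q_T\ge0$ and $\E[Q-Q_T]/b_n\to\int\kappa\int(f^3-f_T^3)$, which tends to $0$ as $T\to\infty$.
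\end{proof}

\subsection{Proofs of Theorems \ref{thm:LB} and \ref{thm:gauss}}
We prove both lower bounds at once. In the Gilbert model, let $d'=d-1$ and $K=s(d)-1$. In the Gaussian model, let $K\ge2$ be an integer with $K\beta>1$. In both cases there is an infinite set $\mathcal N$ of integers along which $n\lambda_n^K\to0$.

For bounded densities and large $n\in\mathcal N$, all components then have at most $K$ nodes, so the graph is described by finitely many component counts. We alter the densities on a set of small mass in two ways. One alteration equalizes the means of the counts in the two dimensions, and the other adds enough noise to hide their fluctuations.

Let $\cH$ be the set of isomorphism classes of connected graphs with $2,\ldots,K$ nodes. In the Gilbert model, keep only those of sphericity at most $d$. By the definition of $s(d)$, these can all be realized in $\R^{d'}$. Let $h=|\cH|$.

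A {\it gadget} is a finitely supported measure $\nu$ on $\R^{d'}$ of total mass at most $1$, with no two atoms at distance exactly $1$. For $H\in\cH$ with $j$ nodes, let $p_H(y_1,\ldots,y_j)$ be the probability of obtaining a graph isomorphic to $H$ when each pair $ab$ is joined independently with probability $\varphi(|y_a-y_b|)$. Put $m_H(\nu)=\int p_H\,d\nu^{\otimes j}$.

\begin{lemma}\label{lem:span}
There are gadgets $\nu_1,\ldots,\nu_h$ whose vectors $(m_H(\nu_\ell))_{H\in\cH}$ form a basis of $\R^{\cH}$.
\end{lemma}
\begin{proof}
Suppose that $\sum_Hc_Hm_H(\nu)=0$ for all gadgets. We show that every $c_H$ vanishes. Take $\nu=\sum_{a=1}^j\omega_a\delta_{y_a}$. The sum is a polynomial in $\omega$, and its coefficient of $\omega_1\cdots\omega_j$ gives
\begin{equation}\label{span}
\sum_{H:\,|H|=j}c_H\,p_H(y_1,\ldots,y_j)=0 .
\end{equation}
In the Gilbert model, let $y$ be a realization of $H$ with no distance equal to $1$. Then (\ref{span}) reads $c_H=0$.

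In the Gaussian model, the left side of (\ref{span}) is a polynomial $\Phi$ in the variables $e^{-|y_a-y_b|^2}$, of degree at most one in each. By continuity it vanishes for all $y$. Put the points on a line. The monomial of an edge set $F$ becomes $\exp(-\sum_{ab\in F}(y_a-y_b)^2)$. Different sets $F$ give different quadratic forms, so there is a $y$ at which all these forms take different values. Along the ray through this $y$, the monomials are linearly independent functions. Hence $\Phi$ is the zero polynomial. Its value at the $0$--$1$ adjacency vector of $H$ is $c_H$, so $c_H=0$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $f$ and $g$ be bounded, compactly supported densities on $\R^d$ and $\R^{d'}$, and let $0<\delta<1$. For every large $n\in\mathcal N$, there are bounded, compactly supported densities $f^*$ and $g^*$ such that
\[
\TV\bigl(P_n(d,(1-\delta)f+\delta f^*),\;P_n(d',(1-\delta)g+\delta g^*)\bigr)\le\delta .
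\]
\end{lemma}
\begin{proof}
Let $t=T\lambda_n$, where $T\ge1$ is a large constant chosen at the end. Then $t\to0$ along $\mathcal N$. The constants $c,C$ below do not depend on $T$ or $\delta$. We write $j=|H|$.

{\it Step 1: two idealized graphs.} In each of two random graphs, every node independently chooses a {\it site} and a position in it. Edges are formed only within sites. There are three kinds of sites.
\begin{itemize}
\setlength\itemsep{-.1em}
\item The {\it bulk} is chosen with probability $1-\delta$. In the first graph, its positions and edges follow $P_n(d,f)$. In the second graph, they follow $P_n(d',g)$.
\item A {\it correcting site} is a copy of some $\nu_\ell$. A node lands on the atom $y$ of this copy with probability $(t/n)\nu_\ell(\{y\})$. Nodes at $y$ and $y'$ are joined with probability $\varphi(|y-y'|)$.
\item A {\it switch site} is a copy of a gadget $\sigma_H$, $H\in\cH$, used in the same way. Here $\sigma_H$ is the uniform probability measure on $2j$ atoms. Of these, $j$ have $p_H>0$, and the other $j$ are at mutual distances greater than $1$.
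\end{itemize}
A node that chooses no site is isolated. Both graphs have $\lfloor\delta n/(2ht)\rfloor$ switch sites for each $H$, which takes up probability at most $\delta/2$. The correcting sites are chosen next.

{\it Step 2: matching the means.} Let $u_H$ and $u_H'$ be the probabilities, in the two graphs, that $j$ given nodes all lie in the bulk and induce $H$. Summing over spanning trees and integrating out leaves one at a time gives $u_H,u_H'\le C(\lambda_n/n)^{j-1}$, because $f$ and $g$ are bounded. By Lemma \ref{lem:span}, there are real numbers $x_1,\ldots,x_h$ with
\[
\sum_{\ell=1}^hx_\ell\,m_H(\nu_\ell)=(n/t)^j(u_H-u_H'),\qquad H\in\cH .
\]
Each right side is at most $C(n/t)T^{-(j-1)}$ in absolute value, so $|x_\ell|\le Cn/(tT)$. Give $\lfloor|x_\ell|\rfloor$ copies of $\nu_\ell$ to the second graph if $x_\ell>0$, and to the first graph otherwise. These sites take up probability at most $C/T$, which is at most $\delta/2$ for large $T$.

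Let $\Gamma$ and $\Gamma'$ be the parts of the two graphs formed by the bulk and the correcting sites. Let $\ind_H$ count the node sets that induce $H$. Only the rounding of $x_\ell$ separates the means, so
\[
|\E\,\ind_H(\Gamma)-\E\,\ind_H(\Gamma')|\le Ct^j .
\]
For $2\le i\le2K$, the expected number of connected sets of $i$ nodes in $\Gamma$ or $\Gamma'$ is at most
\begin{equation}\label{conn}
Cn\lambda_n^{i-1}+C\frac{n}{tT}\,t^i\le Cnt^{i-1}/T .
\end{equation}
Disjoint node sets are independent, and two overlapping copies of $H$ form a connected set of $j,\ldots,2j-1$ nodes. So the variances of $\ind_H(\Gamma)$ and $\ind_H(\Gamma')$ are at most $Cnt^{j-1}/T$. Under any coupling, and for large $n$, it follows that $\E|\ind_H(\Gamma)-\ind_H(\Gamma')|\le C(nt^{j-1}/T)^{1/2}$.

Let $\mathcal B$ be the event that all components of $\Gamma$ and $\Gamma'$ have at most $K$ nodes. By (\ref{conn}) with $i=K+1$, $\PP(\mathcal B)\to1$. Let $\comp_H$ count the components isomorphic to $H$. On $\mathcal B$, every component with an edge belongs to $\cH$, and
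\[
\ind_H(\Gamma)=\comp_H(\Gamma)+\sum_{H':\,|H'|>j}\ind_H(H')\,\comp_{H'}(\Gamma).
\]
The same holds for $\Gamma'$. Inverting this triangular system expresses $\comp_H$ through the counts $\ind_{H'}$ with $|H'|\ge j$. Therefore
\begin{equation}\label{gap}
\E\bigl[\,|\comp_H(\Gamma)-\comp_H(\Gamma')|\,1_{\mathcal B}\bigr]\le C(nt^{j-1}/T)^{1/2}.
\end{equation}

{\it Step 3: hiding the fluctuations.} Call a copy of $\sigma_H$ {\it active} if it holds exactly $j$ nodes and they induce either $H$ or the empty graph. These two outcomes have probabilities
\[
a_H\binom nj\Bigl(\frac tn\Bigr)^j\Bigl(1-\frac tn\Bigr)^{n-j}\qquad\mbox{and}\qquad b_H\binom nj\Bigl(\frac tn\Bigr)^j\Bigl(1-\frac tn\Bigr)^{n-j},
\]
with constants $a_H,b_H>0$. The common factor cancels, so an active site shows $H$ with the fixed probability $\vartheta_H=a_H/(a_H+b_H)\in(0,1)$.

Let $Z_H$ be the number of active copies of $\sigma_H$. Its mean satisfies $\mu_H\ge c\delta nt^{j-1}$. The probability that two given copies are both active is at most $(1-t/n)^{-2n}=1+o(1)$ times the product of their probabilities. So $\mathrm{Var}(Z_H)\le\mu_H+o(\mu_H^2)$. For fixed $0<\eta\le1/2$, this gives
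\begin{equation}\label{active}
\PP(Z_H+1<\eta\mu_H)\le4\eta+o(1).
\end{equation}
Indeed, the event is empty if $\mu_H\le1/\eta$, and otherwise Chebyshev's inequality applies.

Couple the two graphs so that their switch sites hold the same nodes, positions and edges. Given the assignment of nodes to switch sites, generate $\Gamma$ and $\Gamma'$ independently of the positions and edges in those sites. Now condition on this assignment, on $\Gamma$ and $\Gamma'$, on which switch sites are active, and on the graphs in the inactive ones. The numbers $\xi_H$ of active sites that show $H$ are then independent and $\mathrm{Binomial}(Z_H,\vartheta_H)$.

On $\mathcal B$, the isomorphism class of the first graph is a function of $(\comp_H(\Gamma)+\xi_H)_{H\in\cH}$, since the number of isolated nodes is determined by $n$ and the other components. The class of the second graph is the same function of $(\comp_H(\Gamma')+\xi_H)_{H\in\cH}$. A binomial law is unimodal, so the total variation distance between $\xi_H$ and $\xi_H+1$ equals its largest point mass, which is at most $C/\sqrt{Z_H+1}$. On $\mathcal B$, the conditional laws of the two classes are thus within
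\[
C\sum_{H\in\cH}\frac{|\comp_H(\Gamma)-\comp_H(\Gamma')|}{\sqrt{Z_H+1}} .
\]
By (\ref{gap}) and (\ref{active}), the unconditional laws are within $4h\eta+C(\eta\delta T)^{-1/2}+o(1)$. Both graphs are exchangeable, so the same bound holds for the labeled graphs. Take $\eta=\delta/(16h)$ and then $T$ large. The bound is at most $\delta/2$ for large $n\in\mathcal N$.

{\it Step 4: passing to densities.} Fix such an $n$, and let $\zeta>0$. Scale each gadget site by the radius of its model, viewing $\R^{d'}$ as a subspace of $\R^d$ in the first model. Spread each atom uniformly over a ball of radius $\zeta$. Spread the unused probability uniformly over a cube of side $1/\zeta$. Translate the sites and the cube so that they are at distance at least $1/\zeta$ from one another and from the support of the bulk.

This gives bounded, compactly supported densities of the required form. The function $\varphi$ is continuous away from $1$ and vanishes at infinity. So, as $\zeta\to0$ with $n$ fixed, the laws of the two graphs converge to the idealized laws. Take $\zeta$ small.
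\end{proof}

We finish by superposing these alterations along a sparse sequence of sample sizes, as is customary in slow-rate lower bounds (e.g., \cite{Devroye}). Let $f_0,g_0$ be uniform on the unit cubes, let $n_0=1$, and fix $0<\eps<1$. At stage $k\ge1$, apply Lemma \ref{lem:step} to $f_{k-1},g_{k-1}$ with $\delta_k=\eps2^{-k}/n_{k-1}$ and some $n_k>n_{k-1}$. Call the two mixtures $f_k$ and $g_k$.

Since $\TV(f_k,f_{k-1})\le\delta_k$, the $f_k$ converge in $L^1$ to a density $f$ with $\TV(f,f_k)\le\eps2^{-k}/n_k$. The same holds for $g_k$ and its limit $g$. Changing the density by $x$ in total variation changes the law of a graph on $n$ nodes by at most $nx$. Hence
\[
\TV\bigl(P_{n_k}(d,f),P_{n_k}(d',g)\bigr)\le\delta_k+2\eps2^{-k}\to0 .
\]
This proves Theorems \ref{thm:LB} and \ref{thm:gauss}, and Remark 1. \qed

\subsection{Proof of Theorem \ref{thm:grid}(a)}
Condition on the positions and weights, so that the edges are independent with fixed probabilities $p_{ij}$. We first show that edge counts inside a thick grid reflect these probabilities. A union bound over all sets of $N$ nodes would cost $N\log n$ in the exponent, which is too much. The next lemma reduces the cost to $N\log D+\log n$.

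\begin{lemma}\label{lem:conc}
For any probabilities $p_{ij}$, the following holds with probability at least $1-1/n$. For every $U$ such that $|U|\ge2$ and $G[U]$ is connected, and for all disjoint $B,B'\subset U$,
\[
p(B,B')/2-\tau(U)\le e(B,B')\le2p(B,B')+\tau(U),\qquad\tau(U)=9\bigl(|U|\log D(U)+\log n\bigr).
\]
\end{lemma}
\begin{proof}
Fix $2\le N\le D\le n$ and let $\tau=7N\log D+4\log n$. For a tree $\mathcal T$ on a set $U$ of $N$ nodes, define two events.
\begin{itemize}
\setlength\itemsep{-.1em}
\item $\mathcal E_{\mathcal T}$: all edges of $\mathcal T$ are present, and each node of $U$ has at most $D$ neighbors outside $U$.
\item $\mathcal F_{\mathcal T}$: for some disjoint $B,B'\subset U$, the number $Y$ of edges between $B$ and $B'$ that are not in $\mathcal T$ lies outside $[\E Y/2-\tau,\,2\E Y+\tau]$.
\end{itemize}
These events depend on disjoint sets of node pairs, so they are independent. By (\ref{chernoff}), $\PP(\mathcal F_{\mathcal T})\le2\cdot3^Ne^{-\tau}$. The unknown factor $\PP(\mathcal E_{\mathcal T})$ is thus common to corresponding terms of the following two sums, and
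\[
\sum_{\mathcal T}\PP(\mathcal E_{\mathcal T}\cap\mathcal F_{\mathcal T})\le2\cdot3^Ne^{-\tau}\sum_{\mathcal T}\PP(\mathcal E_{\mathcal T}).
\]
If $\mathcal E_{\mathcal T}$ occurs, then $\mathcal T$ is the edge set of a walk in $G$ of length $2(N-1)$, through nodes of degree at most $2D$. Every graph on $n$ nodes has at most $n(2D)^{2N}$ such walks. So $\sum_{\mathcal T}\PP(\mathcal E_{\mathcal T})\le n(2D)^{2N}$, and the left side above is at most $nD^{7N}e^{-\tau}=n^{-3}$. With probability at least $1-1/n$, no event $\mathcal E_{\mathcal T}\cap\mathcal F_{\mathcal T}$ occurs for any $N$ and $D$.

Now let $G[U]$ be connected. Take $N=|U|$, $D=D(U)$, and a spanning tree $\mathcal T$ of $G[U]$. Then $\mathcal E_{\mathcal T}$ occurs, so $\mathcal F_{\mathcal T}$ does not. The tree pairs add between $0$ and $N$ to each of $Y$ and $\E Y$, and $\tau+N\le\tau(U)$.
\end{proof}

The geometric input is a separator theorem for distances divided by a product of weights. It is related to the separator theorems for Euclidean and hyperbolic balls \cite{MTTV,KB}. Our proof follows the argument of \cite{HP}, which cuts along a random sphere around a smallest crowded ball. The use of separators to distinguish dimensions appears in \cite{BST}.

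\begin{lemma}\label{lem:sep}
Let $k>d$, $x_1,\ldots,x_N\in\cX$ and $a_1,\ldots,a_N\ge0$. Call $i,j$ near if $\dist(x_i,x_j)\le a_ia_j$, and very near if $\dist(x_i,x_j)\le a_ia_j/2$. Suppose that every set of pairwise very near indices has at most $\Delta$ elements, and that
\[
u:=360(\Delta/N)^{1/(k-1)}\le1 .
\]
Then there is a partition $[N]=I\cup S\cup O$ with no near pair between $I$ and $O$, such that
\[
|S|\le5kNu^{1-1/(2k)},\qquad\min\{|I|,|O|\}\ge10\cdot20^{-k}N-|S| .
\]
\end{lemma}
\begin{proof}
Write $m=k-1$, $\gamma=1-1/(2k)$ and $\theta=20^{-m}/2=10\cdot20^{-k}$. Take a smallest closed ball that is centered at one of the points and contains at least $\theta N$ of them. Its radius is positive, because coincident points are very near and $\Delta<\theta N$. Rescale the metric and the $a_i$ so that this radius is $1$, and let $t_i$ be the distance from $x_i$ to the center.

By (\ref{cover}), the concentric ball of radius $2$ is covered by at most $20^m$ sets of diameter $1/2$. By minimality, each holds fewer than $\theta N$ points. So at most $N/2$ indices have $t_i\le2$.

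For $0<v\le1$, let $J(v)$ be the number of indices with $t_i\le3$ and $a_i^2\ge v$. Those that lie in one set of diameter $v/2$ are pairwise very near. By (\ref{cover}), and since $\min\{1,x^m\}\le x^\gamma$,
\begin{equation}\label{Jv}
J(v)\le\min\{N,\ \Delta(30/v)^m\}\le N\bigl(u/(12v)\bigr)^{\gamma}.
\end{equation}
Let $t$ be uniform on $[1,2]$, and let $S$ be the union of
\begin{gather*}
S_1=\{i:t_i\le3,\ |t_i-t|\le a_i^2\},\qquad S_2=\{i:t_i\le3,\ a_i^2\ge1/12\},\\
S_3=\{i:t_i>3,\ a_i\ge2t_i/\sqrt3\}.
\end{gather*}
Put $I=\{i:t_i\le t\}\setminus S$ and $O=\{i:t_i>t\}\setminus S$. Both have at least $\theta N-|S|$ elements.

Suppose that $i\in I$ and $j\in O$ are near. If $t_j\le3$, then $t_j-t_i\le\max\{a_i^2,a_j^2\}$, so the index with the larger $a$ belongs to $S_1$. If $t_j>3$, then $i\notin S_2$ gives $t_j/3\le t_j-2\le a_ia_j\le a_j/\sqrt{12}$, so $j\in S_3$. Both cases are impossible.

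It remains to bound $|S|$. By (\ref{Jv}), $|S_2|\le Nu^\gamma$ and
\[
\E|S_1|\le2\sum_{i:\,t_i\le3}\min\{1,a_i^2\}=2\int_0^1J(v)\,dv\le4kNu^\gamma .
\]
For $i,j\in S_3$, we have $\dist(x_i,x_j)\le t_i+t_j\le2t_it_j/3\le a_ia_j/2$. So $|S_3|\le\Delta\le Nu^\gamma$. Some value of $t$ therefore gives $|S|\le(4k+2)Nu^\gamma\le5kNu^\gamma$.
\end{proof}

Assume the conclusion of Lemma \ref{lem:conc}, and suppose that $G$ contains a thick $k$-grid with $k>d$. We derive a contradiction. Let $N=|U|=ML^k$. By (T3),
\[
\tau(U)\le18M^2/L\le M^2/(2q^3).
\]
For $B,B'$ as in (T2), Lemma \ref{lem:conc} gives $p(B,B')\ge|B||B'|/(4q)$. So some pair in $B\times B'$ has $p_{ij}\ge1/(4q)$. In particular, the set $\{t\ge0:\varphi(t)\ge1/(4q)\}$ is not empty. It is bounded by (\ref{cond}). Let $t_*$ be its supremum, and put $x_i=X_i$ and $a_i=(t_*r_n)^{1/2}W_i$ for $i\in U$. By the monotonicity of $\varphi$, a pair with $p_{ij}\ge1/(4q)$ is near, and a very near pair has $p_{ij}\ge1/(4q)$. Both statements hold also when $t_*=0$.

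There cannot be $18q^2M$ pairwise very near nodes in $U$. Otherwise, split them into two sets $B,B'$ of size $9q^2M$. Lemma \ref{lem:conc} would give
\[
e(B,B')\ge81q^3M^2/8-\tau(U)>9q^3M^2,
\]
whereas (T1) gives $e(B,B')\le9q^3M^2$. So Lemma \ref{lem:sep} applies with $\Delta=18q^2M$ and
\[
u\le6480\,q^2L^{-k/(k-1)}\le q^3L^{-k/(k-1)}\le1 .
\]
We have $(k-1/2)/(k-1)\ge1+1/(2k)$, $L^{1/(2k)}=q^{10}$ and $q\ge100^k$. The resulting partition of $U$ therefore satisfies
\begin{equation}\label{small}
|S|\le5kq^{-7}N/L\le q^{-6}N/L,\qquad\min\{|I|,|O|\}\ge3N/q .
\end{equation}

We now show that the grid forces $S$ to be larger. Call $z\in[L]^k$ {\it inner} if $|V_z\cap I|\ge M/q$, {\it outer} if $|V_z\cap O|\ge M/q$, and {\it cut} if it is neither. A cut point has $|V_z\cap S|\ge M/2$. By (\ref{small}), there are at least $2L^k/q$ inner points and at least $2L^k/q$ outer points. An inner point is never adjacent to an outer point, since (T2) would then give a near pair between $I$ and $O$.

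Join each inner $z$ to each outer $z'\ne z$ by the lattice path that corrects the coordinates in order. There are at least $2L^{2k}/q^2$ such paths. Each contains a cut point: otherwise, by induction along the path, every point after $z$ would be inner and not outer, including $z'$. A given point lies on at most $kL^{k+1}$ of the paths, because lying on the $i$-th segment fixes $k-1$ of the $2k$ coordinates of $(z,z')$. Hence there are at least $2L^{k-1}/(kq^2)$ cut points, and
\[
|S|\ge ML^{k-1}/(kq^2)\ge q^{-3}N/L .
\]
This contradicts (\ref{small}) and proves part (a). \qed

\subsection{Proof of Theorem \ref{thm:grid}(b)}
By part (a), we may assume $d\ge2$, and it suffices to find a thick $d$-grid with probability tending to $1$.

{\it Step 1: a regular part of the latent space.} The space $\cX$ is covered by countably many bi-Lipschitz images $\iota((0,1)^d)$. Since $X_1$ has a density, we can choose $\iota$, a constant $c_0\in(0,1)$ and a Borel set $E\subset(0,1)^d$ with $|E|>0$ such that
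\[
\PP\bigl(X_1\in\iota(F),\ c_0\le W_1\le1/c_0\bigr)\ge c_0|F|\qquad\mbox{for all Borel }F\subset E .
\]
Let $Y_i=\iota^{-1}(X_i)$ if $X_i\in\iota(E)$ and $c_0\le W_i\le1/c_0$. Otherwise, let $Y_i$ be a fixed point outside $E$.

Given its own position and weight, a node with $Y_i=y\in E$ is joined to each other node independently, with probability at most
\[
\psi_n(y)=\E\,\varphi\bigl(c_0\,\dist(\iota(y),X_1)/(r_nW_1)\bigr).
\]
For any $x\in\cX$, the set $\{y:\dist(\iota(y),x)\le t\}$ has diameter at most $Ct$ and hence measure at most $Ct^d$. Integrating over the level sets of $\varphi$ and using (\ref{cond}), we get $\int_E\psi_n\le Cr_n^d$. So the sets $E_n=\{y\in E:\psi_n(y)\le r_n^d\log n\}$ satisfy $|E\setminus E_n|\to0$. By (\ref{chernoff}), with probability at least $1-1/n$,
\begin{equation}\label{deg}
\mbox{every node with $Y_i\in E_n$ has degree at most $2(\lambda_n+1)\log n$.}
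\end{equation}

{\it Step 2: the constants.} The function $\varphi$ is positive near $0$. So we can fix $\eps>0$ and $p_0>0$ such that $p_{ij}\ge p_0$ whenever $Y_i,Y_j\in E$ lie in adjacent cubes of side $\eps r_n$. If they lie in cubes whose indices differ by $z\in\mathbb{Z}^d$, then $p_{ij}\le\varphi(c_2(\|z\|_\infty-1)_+)$ for a constant $c_2>0$. By (\ref{cond}), the sum $C_1$ of these bounds over $z\in\mathbb{Z}^d$ is finite. Fix an integer $q\ge\max\{100^d,\,2C_1+1,\,4/p_0\}$ and put $L=q^{20d}$. Let
\[
M=\begin{cases}\lceil2L^{d+1}\sqrt{\log n}\,\rceil,&\mbox{if }\lambda_n\le e^{\sqrt{\log n}},\\ \lceil L^{d+1}\log n\rceil,&\mbox{otherwise.}\end{cases}
\]

{\it Step 3: a crowded box.} Apply Lemma \ref{lem:occ} with $\Lambda=[L]^d$. In the first case, $r_n^{-d}=n/\lambda_n\ge n^{1-o(1)}$, and the assumption on $\lambda_n$ gives
\[
\pi_n\ge e^{-1}\bigl(\min\{1,c_1\lambda_n\}/M\bigr)^M=n^{-o(1)} .
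\]
In the second case, $\lambda_n/M\to\infty$, so $\pi_n\to1$, while $r_n^{-d}\to\infty$. As $L$ is fixed, in both cases there is, with probability tending to $1$, a box in which every cube holds at least $M$ nodes with $Y_i\in E_n$.

Using only the latent variables, choose such a box and a set $V_z$ of $M$ such nodes in each of its cubes. Let $U$ be their union. In the first case, (\ref{deg}) gives $\log D(U)\le2\sqrt{\log n}$ for large $n$. In the second case, $\log D(U)\le\log n$. So (T3) holds.

{\it Step 4: the edges.} Condition on the latent variables. Each node of $U$ has expected degree at most $C_1M$ in $G[U]$. By (\ref{chernoff}), some degree in $G[U]$ exceeds $qM$ with probability at most $|U|e^{-M}\to0$. Except with probability $2d|U|^2(1-p_0^2)^M\to0$, every two nodes of a cluster have a common neighbor in each adjacent cluster, and then $G[U]$ is connected. This gives (T1).

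For $B,B'$ as in (T2), the mean $\mu$ of $e(B,B')$ satisfies $\mu\ge p_0|B||B'|\ge4|B||B'|/q$. By (\ref{chernoff}),
\[
\PP\bigl(e(B,B')\le\mu/4\bigr)\le e^{-\mu/4}\le e^{-M^2/q^3}.
\]
There are at most $dL^d4^M$ such pairs of sets, and $M\to\infty$. So (T2) holds with probability tending to $1$, and the sets $V_z$ form a thick $d$-grid. \qed

\section{Discussion}\label{sec:discu}
For arbitrary densities, the dimension of a very sparse Gilbert graph is revealed by which subgraphs occur, and their frequencies do not improve the threshold. With noisy edges, the dimension is still determined at every constant average degree, with no knowledge of the other ingredients of the model.

Several questions remain open. In the Gilbert model, we do not decide the boundary case $n\lambda_n^{s(d)-1}\asymp1$, and for $d\ge4$ we determine $s(d)$ only up to a constant factor. In the general model, our bounds agree on the polynomial scale but leave the range between $n^{-o(1)}$ and $\exp(-o(\sqrt{\log n}))$ undecided. Finally, the constants in Definition \ref{def:grid} are far too large for networks of realistic size, so $\hat d^*$ shows what is possible in principle and is not a practical procedure. It would be useful to have an estimator with the same adaptivity and moderate constants, and to allow $d$ to grow with $n$.

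\end{document}
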